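\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Ws}{\mathrm{W}}
\newcommand{\Neigh}{\mathcal{V}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\rank}{\mathrm{rk}}

\newtheorem{defi}{Definition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[defi]{Remark}

\title[Chaoticity with rank-dependent volatilities]{Chaoticity of the stationary distribution of rank-based diffusions with arbitrary volatilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider diffusions on the line whose drift and volatility both depend on their rank. The stationary distribution of the centered system is in general neither explicit nor reversible. We prove that it is chaotic in the mean-field regime, for every continuous and positive variance function. Up to a translation, the Oleinik condition on the drift is enough. The Laplace transforms of all marginals converge on the largest possible open set. For Lipschitz coefficients and exponential tails, we obtain the sharp orders of convergence, $n^{-1/2}$ for the empirical measure and $n^{-1}$ for the marginals, as well as propagation of chaos uniformly in time. As an application, we exchange the long time and large market limits in the mean-field Atlas model.
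\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rank-based interacting diffusions}
For $n\geq 2$, let $b_n(1),\ldots,b_n(n)$ be real numbers and $a_n(1),\ldots,a_n(n)$ be positive numbers. We study the particle system
\begin{equation}\label{eq:SDE}
\dd X^n_i(t)=b_n\big(\rank_i(X^n(t))\big)\dd t+\sqrt{2a_n\big(\rank_i(X^n(t))\big)}\,\dd W_i(t),\qquad 1\leq i\leq n,
\end{equation}
where $\rank_i(x):=\#\{j:x_j\leq x_i\}$ and $W$ is a standard Brownian motion in $\R^n$. It has a unique weak solution~\cite{bp}. When $a_n(k)\simeq a(k/n)$ and $b_n(k)\simeq b(k/n)$, its large $n$ behaviour on bounded time intervals is governed by the nonlinear equation
\begin{equation}\label{eq:NL}
\dd X(t)=b(F_t(X(t)))\dd t+\sqrt{2a(F_t(X(t)))}\,\dd W(t),\qquad F_t(x)=\Pr(X(t)\leq x),
\end{equation}
see~\cite{shk,jm,jr}, and~\cite{ks,bj} for rates of convergence.

Whether this description survives at equilibrium was settled by Reygner~\cite{rey} for a constant function $a$ and a decreasing function $b$: the stationary distribution of the centered system is then chaotic. Still for constant $a$, the later work~\cite{rey:ld} gives a large deviation principle modulo translations, for drifts which need not be monotone. Both papers start from the Gibbs density found in~\cite{pp,jm}. A product formula for the gaps persists when $a_n$ is affine in the rank~\cite{ipbkf}, but no formula is available in general~\cite{rey:survey}. For this reason, the long time and large market limits in the mean-field Atlas model were exchanged in~\cite{jr:atlas} only for constant volatility. The aim of this article is to remove this restriction and to find the rates of convergence.

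\subsection{Projected particle system and limit distribution}
Let $A_n$ and $B_n$ be the continuous functions on $[0,1]$ which vanish at $0$ and have respective slopes $a_n(k)$ and $b_n(k)$ on $[\frac{k-1}{n},\frac kn]$. Our standing assumption is the following.
\begin{enumerate}[label=(E), ref=E]
\item\label{ass:E} We have $B_n(1)=0$ and $B_n(k/n)>0$ for $0<k<n$. There exist continuous functions $a$ and $B$ on $[0,1]$, with $a>0$ on $[0,1]$ and $B>0$ on $(0,1)$, such that
\[
\lim_{n\to+\infty}\max_{1\leq k\leq n}\left|a_n(k)-a\left(\tfrac kn\right)\right|=0,\qquad \lim_{n\to+\infty}\max_{0<k<n}\left|\frac{B_n(k/n)}{B(k/n)}-1\right|=0.
\]
\end{enumerate}
The main example is $B(u)=\int_0^u b$ with $b$ continuous and $B(1)=0$, for which the positivity of $B$ is the Oleinik entropy condition. The model of~\cite{rey} corresponds to $a=\sigma^2/2$, $b$ decreasing and $B_n(k/n)=B(k/n)$. The coefficients $b_n(k)=b(k/n)-\frac1n\sum_jb(j/n)$, which arise in~\cite{jr:atlas}, satisfy~\eqref{ass:E} for large $n$ if $b(0)>0>b(1)$. The original Atlas model~\cite{bfk} with rank-dependent volatilities is also covered, with $B(u)=g(1-u)$.

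The \emph{projected particle system} $Z^n_i(t):=X^n_i(t)-\frac1n\sum_jX^n_j(t)$ takes its values in $M_n:=\{z\in\R^n:z_1+\cdots+z_n=0\}$. We recall its ergodicity from~\cite{ipbkf}.

\begin{prop}\label{prop:erg}
Under Assumption~\eqref{ass:E}, the projected particle system has a unique stationary distribution $P^n_\infty$. For any initial condition and any bounded measurable $f$, the average $\frac1T\int_0^Tf(Z^n(t))\dd t$ converges almost surely to $\int f\dd P^n_\infty$.
\end{prop}

By uniqueness, $P^n_\infty$ is symmetric. We denote by $Z^n$ a random vector with this law, by $\mu^n$ its empirical measure, and by $P^{k,n}_\infty$ the law of $(Z^n_1,\ldots,Z^n_k)$.

To describe the limit, we set
\[
\Psi(u):=\int_{1/2}^u\frac{a(v)}{B(v)}\dd v,\qquad u\in(0,1),
\]
and call $P_*$ the distribution with quantile function $\Psi$. If $\Psi$ is integrable, $P_\infty$ is the centered distribution with quantile function $\Phi:=\Psi-\int_0^1\Psi$. Its cumulative distribution function $F_\infty$ and its density $p_\infty$ satisfy
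\begin{equation}\label{eq:wave}
a(F_\infty)p_\infty=B(F_\infty)\qquad\text{on }\{0<F_\infty<1\}.
\end{equation}
When $B=\int_0^\cdot b$, it is the centered stationary distribution of~\eqref{eq:NL}, see~\cite{jr}. We finally put
\[
r_-:=\liminf_{u\downarrow0}\frac{B(u)}{u\,a(u)},\qquad r_+:=\liminf_{u\uparrow1}\frac{B(u)}{(1-u)a(u)},\qquad\Neigh:=(-r_-,r_+).
\]
In the main example, $r_-=b(0)/a(0)$ and $r_+=-b(1)/a(1)$.

\subsection{Main results and outline}
A sequence of exchangeable random vectors in $\R^n$ is \emph{$P$-chaotic} if, for each $k$, the law of the first $k$ coordinates converges weakly to $P^{\otimes k}$. Equivalently, the empirical measures converge to $P$ in probability~\cite[Proposition~2.2]{szn}. We write $\Ws_q$ for the Wasserstein distance of order $q$, and
\[
L^{k,n}_\infty(r):=\Exp\big[e^{r_1Z^n_1+\cdots+r_kZ^n_k}\big],\qquad L_\infty(r):=\int_0^1e^{r\Phi(u)}\dd u.
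\]

\begin{theo}\label{theo:main}
Let Assumption~\eqref{ass:E} hold.
\begin{enumerate}[label=(\roman*)]
\item The system seen from its median particle, $(Z^n_i-Z^n_{(\lceil n/2\rceil)})_{1\leq i\leq n}$, is $P_*$-chaotic.
\item Let $q\in[1,+\infty)$, and assume that $B$ is monotone near each endpoint of $[0,1]$ at which it vanishes. If $\int_0^1|\Psi|^q<+\infty$, then $\Ws_q(P^{k,n}_\infty,P_\infty^{\otimes k})\to0$ for all $k\geq1$. Otherwise, $\Exp[|Z^n_1|^q]\to+\infty$.
\item If $r_->0$ and $r_+>0$, then $Z^n$ is $P_\infty$-chaotic, its marginals converge in Wasserstein distances of all orders, and
\[
\forall k\geq1,\quad\forall r\in\Neigh^k,\qquad\lim_{n\to+\infty}L^{k,n}_\infty(r)=L_\infty(r_1)\cdots L_\infty(r_k)<+\infty.
\]
\end{enumerate}
\end{theo}

The convergence in the main theorem of~\cite{rey} is the case of (iii) where $a$ is constant, $b$ is decreasing, $k=2$ and $r_1+r_2\in\Neigh$. The set $\Neigh^k$ is optimal whenever $r_\pm$ are true limits, as in the main example. Indeed, $L_\infty$ is then infinite outside the closure of $\Neigh$, so that $L^{k,n}_\infty\to+\infty$ outside the closure of $\Neigh^k$ by Fatou's lemma.

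Our quantitative results require some regularity.
\begin{enumerate}[label=(L), ref=L]
\item\label{ass:L} We have $B=\int_0^\cdot b$ and $B(1)=0$, the functions $a$ and $b$ are Lipschitz continuous, $b(0)>0>b(1)$, and $|a_n(k)-a(k/n)|+|b_n(k)-b(k/n)|\leq C/n$.
\end{enumerate}
For distributions on $\R^k$, the Zolotarev distance $\zeta_2(\mu,\nu)$ is the supremum of $|\int f\dd\mu-\int f\dd\nu|$ over the $C^2$ functions $f$ whose second derivatives are all bounded by $1$.

\begin{theo}\label{theo:rate}
Under Assumptions~\eqref{ass:E} and~\eqref{ass:L}, the following estimates hold for $n$ large enough, with positive constants which do not depend on $n$.
\begin{enumerate}[label=(\roman*)]
\item $c/n\leq\Exp[\Ws_1(\mu^n,P_\infty)^2]\leq C/n$.
\item For all $r\in\Neigh$,
\[
\int_\R e^{rx}\,|\Pr(Z^n_1\leq x)-F_\infty(x)|\,\dd x\leq\frac{C_r}{n}.
\]
In particular, $\Ws_1(P^{1,n}_\infty,P_\infty)$ and $L^{1,n}_\infty(r)-L_\infty(r)$ are $O(1/n)$.
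\item For all $k\geq2$, $c/n\leq\zeta_2(P^{k,n}_\infty,P_\infty^{\otimes k})\leq C_k/n$.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:unif}
Let Assumptions~\eqref{ass:E} and~\eqref{ass:L} hold. Let $X^n_1(0),\ldots,X^n_n(0)$ be independent, with a common centered law $m$ such that $\int e^{s|x|}m(\dd x)<+\infty$ for some $s>0$. Let $\mu^n_t$ be the empirical measure of $Z^n(t)$, and $P_t$ be the law at time $t$ of the solution to~\eqref{eq:NL} started from $m$. Then, for $n$ large enough,
\[
\frac cn\leq\sup_{t\geq0}\Exp[\Ws_1(\mu^n_t,P_t)^2]\leq\frac Cn.
\]
\end{theo}

Neither theorem requires $b$ to be monotone or the interaction to be small. To our knowledge, both are new even for constant $a$. We do not obtain rates in total variation or relative entropy. For the Laplace transforms with $k\geq2$, we get a polynomial rate on all of $\Neigh^k$, but the rate $1/n$ only for $k=2$ and on a smaller set, see Remark~\ref{rk:laplace}.

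Let us turn to equity markets, where $X^n_i$ is the logarithm of a capitalisation. The stationary \emph{weighted capital measure} of index $r\geq0$ is
\[
\Pi^r_n:=\sum_{k=1}^n\frac{\exp(rZ^n_{(k)})}{\sum_i\exp(rZ^n_i)}\,\delta_{k/n}.
\]

\begin{cor}\label{cor:capital}
Let Assumption~\eqref{ass:E} hold, with $r_\pm>0$. If $0\leq r<r_+$, then $\Pi^r_n$ converges weakly, in probability, to $e^{r\Phi(u)}\dd u/L_\infty(r)$. If $r>0$ and $L_\infty(r)=+\infty$, it converges to $\delta_1$.
\end{cor}

In the main example, the second case includes all $r>r_+$, and also $r=r_+$ under Assumption~\eqref{ass:L}. On both sides of the critical index $r_+$, we thus recover the limits obtained in~\cite{jr:atlas} by letting $n$ grow before $t$.

In Section~\ref{s:comp}, we dominate $P^n_\infty$ in the convex order by explicit distributions, which yields all the moment bounds. In Section~\ref{s:chaos}, we identify the limit from two stationarity identities and prove Theorem~\ref{theo:main}. Section~\ref{s:rate} introduces a global Lyapunov functional and proves Theorem~\ref{theo:rate}. The same functional gives Theorem~\ref{theo:unif} in Section~\ref{s:unif}. Corollary~\ref{cor:capital} is proved in Appendix~\ref{s:app}.

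\subsection{Notations}
The order statistics of $x\in\R^n$ are $x_{(1)}\leq\cdots\leq x_{(n)}$, and its mean is $\bar x$. We let $A(u):=\int_0^ua$ and $a_-:=\min a$. If $F$ is a cumulative distribution function (cdf), $\dd A(F)$ is the Stieltjes measure of $A\circ F$. Recall that $\Ws_1$ is the $L^1$ distance between cdfs. The generator of~\eqref{eq:SDE} is
\[
\Gen f:=\sum_{i=1}^n\big(a_n(\rank_i)\partial_i^2f+b_n(\rank_i)\partial_if\big).
\]
The positive constants $c$ and $C$ may change from line to line. Estimates are meant for $n$ large enough, and neither the constants nor the threshold depend on time. We write $f\asymp g$ if $cg\leq f\leq Cg$.

\section{Comparison with product-form distributions}\label{s:comp}

Assumption~\eqref{ass:E} is in force from now on. We put $\Lambda_k:=nB_n(k/n)$.

\subsection{The reordered system}\label{ss:reorder}
Let $\dd\xi_i=\mathsf b_i\dd t+\mathsf s_i\dd W_i$, $1\leq i\leq n$, be It\^o processes with bounded coefficients and $\mathsf s_i>0$. By the occupation times formula, ties only occur on a negligible set of times. In particular, $P^n_\infty$ does not charge ties. Denoting by $\mathsf b_{[k]}$ and $\mathsf s_{[k]}$ the coefficients of the particle of rank $k$, we have the classical decomposition
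\begin{equation}\label{eq:reorder}
\dd\xi_{(k)}=\mathsf b_{[k]}\dd t+\mathsf s_{[k]}\dd\beta_k+\dd K_{k-1}-\dd K_k.
\end{equation}
Here $\beta$ is a standard Brownian motion in $\R^n$, $K_0=K_n=0$, and $K_k$ is continuous, nondecreasing, starts from $0$ and only increases when $\xi_{(k)}=\xi_{(k+1)}$. To see this, apply It\^o's formula to mollifications of $x\mapsto-(x_{(1)}+\cdots+x_{(k)})$. This function is convex, Lipschitz continuous, and linear near each point where $x_{(k)}<x_{(k+1)}$, and $K_k$ is the limit of the second order terms.

For $z\in M_n$ and $0<k<n$, let $S_k:=-(z_{(1)}+\cdots+z_{(k)})$ and $Y_k:=z_{(k+1)}-z_{(k)}$. Then $Y=RS$, where $R$ is the tridiagonal matrix with entries $-1,2,-1$. By~\eqref{eq:reorder}, the projected particle system satisfies
\[
S(t)=x(t)+K(t),\qquad x(t):=S(0)-\Lambda t+M(t),
\]
where $RM$ is a centered Brownian motion whose covariance matrix $\Gamma$ is given by
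\[
v\cdot\Gamma v=2\sum_{k=1}^na_n(k)(v_k-v_{k-1})^2,\qquad v_0=v_n=0.
\]
We shall use two results on this reflection problem.

First, by~\cite{hr}, for any continuous path $x$ with $Rx(0)\geq0$, there is a unique continuous nondecreasing path $K$ with $K(0)=0$, such that $R(x+K)\geq0$ and $K_k$ only increases when $(R(x+K))_k=0$. It is the limit of the iterates, started from $0$, of the map
\begin{equation}\label{eq:iter}
K\mapsto\Big(\tfrac12\sup_{s\leq t}\big[K_{k-1}(s)+K_{k+1}(s)-(Rx)_k(s)\big]^+\Big)_{k,t}.
\end{equation}
As a consequence, the reordered system can be constructed from its initial condition and any independent Brownian motion $\beta$.

Second, let $D$ be diagonal with positive entries $\alpha_k$, and assume that $DR+RD$ is positive definite. If $Rx$ is a Brownian motion with drift $-R\Lambda$ and covariance $DR+RD$, then the product of the exponential laws with means $\alpha_k/\Lambda_k$ is stationary for $R(x+K)$. This is the skew-symmetry theorem of~\cite{hw}, for the reflection matrix $R/2$.

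\subsection{Convex ordering}
The next result rests on the convexity of the reflection map, which is well known in queueing theory~\cite[Chapter~7]{cy}. In contrast with the pathwise comparisons of~\cite{sar}, it allows us to change the volatilities.

\begin{prop}\label{prop:comp}
Let $\alpha_0,\ldots,\alpha_n$ be a positive concave sequence such that $\alpha_{k-1}+\alpha_k\geq2a_n(k)$ for all $k$. Let $Z^*\in M_n$ be the increasing vector whose gaps $Y^*_k$ are independent and exponential, with means $g_k:=\alpha_k/\Lambda_k$. Then, for every symmetric convex function $f:\R^n\to[0,+\infty)$,
\[
\Exp[f(Z^n)]\leq\Exp[f(Z^*)].
\]
\end{prop}

\begin{proof}
The matrix $\Gamma^*:=DR+RD$ satisfies
\[
v\cdot\Gamma^*v=\sum_{k=1}^n(\alpha_{k-1}+\alpha_k)(v_k-v_{k-1})^2+\sum_{k=1}^{n-1}(2\alpha_k-\alpha_{k-1}-\alpha_{k+1})v_k^2\geq v\cdot\Gamma v.
\]
We start the particle system from $Z^*$, and take an independent centered Brownian motion $x'$ such that $Rx'$ has covariance $\Gamma^*-\Gamma$.

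The iterates of~\eqref{eq:iter} are convex functions of the path $x$, hence so is each $S_k(t)$. On the cone $\{RS\geq0\}$, the increasing vector $z(S)\in M_n$ associated with $S$ depends linearly on $S$. If $S\leq S'$ in this cone, then $z(S)$ is majorised by $z(S')$. It is thus a convex combination of permutations of $z(S')$ by Rado's theorem~\cite{moa}, and $f(z(S))\leq f(z(S'))$. Therefore $J_t(x):=f(z(S(t)))$ is a convex function of $x$.

The paths $x+x'$ and $x-x'$ have the same law, and both generate a stationary gap process. Hence
\[
\Exp[f(Z^n(t))]=\Exp[J_t(x)]\leq\tfrac12\Exp[J_t(x+x')+J_t(x-x')]=\Exp[f(Z^*)].
\]
We conclude by applying Proposition~\ref{prop:erg} to $f\wedge N$ and letting $N$ grow.
\end{proof}

With a constant sequence $\alpha$, we see that $Z^n$ has finite moments of all orders. By It\^o's formula,
\begin{equation}\label{eq:stat}
\Exp[\Gen f(Z^n)]=0
\end{equation}
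for every $C^2$ function $f$ which is invariant by translation along $(1,\ldots,1)$ and has derivatives of polynomial growth.

\subsection{Moment bounds}

\begin{lem}\label{lem:UI}
Under the assumptions of Theorem~\ref{theo:main}~(ii), if $\int_0^1|\Psi|^q<+\infty$, then the sequence $|Z^n_1|^q$ is uniformly integrable.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:comp} with $\alpha_k=1+\max a$ and $f(z)=\frac1n\sum_i[|z_i|^q-N]^+$, it suffices to consider $Z^*_J$, where $J:=\lceil nU\rceil$ and $U$ is an independent uniform variable on $(0,1)$. Let $\xi_k:=Z^*_k-Z^*_{\lceil n/2\rceil}$. Since $Z^*_J=\xi_J-\Exp[\xi_J|Z^*]$, it even suffices to consider $\xi_J$.

The monotonicity assumption gives $B(u)\leq CB(v)$ for $0<u\leq v\leq1/2$ and for $1/2\leq v\leq u<1$. Thus $g_\ell$ is bounded by $C$ times the integral of $a/B$ over $[\frac{\ell-1/2}{n},\frac\ell n]$ if $\ell<n/2$, and over $[\frac\ell n,\frac{\ell+1/2}{n}]$ otherwise. By Minkowski's inequality, for $k=\lceil nu\rceil$,
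\[
\|\xi_k\|_{L^{2q}}\leq C\left|\Psi\left(\tfrac{k-1/2}{n}\right)\right|\leq C\bar\Psi(u),\qquad\bar\Psi(u):=\left|\Psi\left(\tfrac u2\right)\right|+\left|\Psi\left(\tfrac{1+u}2\right)\right|.
\]
Consequently $\Exp[[|\xi_J|^q-N]^+]\leq C\int_0^1\min\{\bar\Psi^q,\bar\Psi^{2q}/N\}$. As $\bar\Psi^q$ is integrable, this bound vanishes when $N$ grows.
\end{proof}

\begin{lem}\label{lem:exp}
Assume that $r_\pm>0$. For all $k\geq1$, $r\in\Neigh^k$ and $\theta>0$,
\[
\limsup_{n\to+\infty}L^{k,n}_\infty(r)<+\infty,\qquad\limsup_{n\to+\infty}\Exp\Big[\exp\Big(\frac\theta n\sum_{i=1}^n|Z^n_i|\Big)\Big]<+\infty.
\]
\end{lem}

\begin{proof}
Let us fix $s_\pm\in(0,r_\pm)$ and $\lambda\in(0,1)$ such that $-\lambda s_-\leq r_j\leq\lambda s_+$ for all $j$. For $\epsilon>0$ and $N$ large, the concave function
\[
\alpha(u):=\min\{a(0)+\epsilon+Nu,\ a(1)+\epsilon+N(1-u)\}
\]
is strictly larger than $a$ on $[0,1]$. For large $n$, Proposition~\ref{prop:comp} therefore applies with $\alpha_\ell=\alpha(\ell/n)$. If $\epsilon$ and then $\delta\in(0,1/2)$ are small enough,
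\[
g_\ell\leq\frac1{s_-\ell}\ \text{ if }\ell\leq\delta n,\qquad g_\ell\leq\frac1{s_+(n-\ell)}\ \text{ if }n-\ell\leq\delta n,\qquad g_\ell\leq\frac Cn\ \text{ otherwise.}
\]
Besides, $Z^*_i=\sum_\ell(\frac\ell n-\ind{i\leq\ell})Y^*_\ell$. It follows that
\[
\frac1n\sum_i|Z^*_i|\leq2\sum_\ell\frac\ell n\Big(1-\frac\ell n\Big)Y^*_\ell\leq\frac Cn\sum_\ell\frac{Y^*_\ell}{g_\ell},
\]
which proves the second assertion.

For the first one, we take for $f$ the average of $\exp(\sum_jr_jz_{i_j})$ over distinct indices $i_1,\ldots,i_k$. Given such indices, we write $\sum_jr_jZ^*_{i_j}=\sum_\ell c_\ell Y^*_\ell$. Then $c_\ell g_\ell\leq t_\ell$, where
\[
t_\ell:=\frac Cn+\lambda\frac{\#\{j:i_j\leq\ell\}}{\ell}\ind{\ell\leq\delta n}+\lambda\frac{\#\{j:i_j>\ell\}}{n-\ell}\ind{n-\ell\leq\delta n}.
\]
Since the indices are distinct, both ratios are at most $1$, so that $t_\ell\leq(1+\lambda)/2$ for large $n$. Since there are $k$ indices, $\sum_\ell t_\ell^2\leq C$. Hence
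\[
\Exp\Big[\exp\Big(\sum_jr_jZ^*_{i_j}\Big)\Big]\leq\prod_\ell\frac1{1-t_\ell}\leq C\exp\Big(\sum_\ell t_\ell\Big)\leq C\prod_{j=1}^k\Big(\frac{n}{i_j}\cdot\frac n{n+1-i_j}\Big)^\lambda.
\]
The average of the right-hand side over the indices is bounded because $\lambda<1$.
\end{proof}

\section{Convergence of the stationary distributions}\label{s:chaos}

We prove the point (i) of Theorem~\ref{theo:main} in Subsections~\ref{ss:id}--\ref{ss:limit}, and the two other points in Subsection~\ref{ss:centre}. In this section, $F^n$ is the empirical cdf of $\tilde Z^n_i:=Z^n_i-Z^n_{(\lceil n/2\rceil)}$, $1\leq i\leq n$.

\subsection{Two stationarity identities}\label{ss:id}
We first apply~\eqref{eq:stat} to $f(z)=\frac12\sum_i(z_i-\bar z)^2$. After a summation by parts, we get
\begin{equation}\label{eq:id1}
\Exp\Big[\sum_{k=1}^{n-1}B_n\left(\tfrac kn\right)Y_k\Big]=\Exp\int_\R B_n(F^n)\dd x=\Big(1-\frac1n\Big)A_n(1).
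\end{equation}

Next, let $\phi\geq0$ be continuous with compact support in $(0,1)$, and let $\eta$ solve $\eta''=\phi$, $\eta(0)=\eta(1)=0$. Let $\chi_\epsilon=\epsilon^{-1}\chi(\cdot/\epsilon)$ be a smooth, nonnegative, compactly supported mollifier. For $z\in\R^n$ with empirical cdf $F^n$, we set $F^n_\epsilon:=\chi_\epsilon*F^n$ and $p^n_\epsilon:=(F^n_\epsilon)'$. The function $f(z):=\int\eta(F^n_\epsilon)\dd x$ is translation invariant, and
\begin{align*}
\partial_if&=-\frac1n\int\eta'(F^n_\epsilon)\chi_\epsilon(x-z_i)\dd x,\\
\partial_i^2f&=-\frac1n\int\phi(F^n_\epsilon)p^n_\epsilon\,\chi_\epsilon(x-z_i)\dd x+\frac1{n^2}\int\phi(F^n_\epsilon)\chi_\epsilon(x-z_i)^2\dd x.
\end{align*}
Since $\frac1n\sum_ib_n(\rank_i)\chi_\epsilon(\cdot-z_i)=(\chi_\epsilon*B_n(F^n))'$, an integration by parts turns~\eqref{eq:stat} into
\begin{equation}\label{eq:id2}
\Exp\int\phi(F^n_\epsilon)p^n_\epsilon\,\big(\chi_\epsilon*\dd A_n(F^n)\big)\dd x=\Exp\int\phi(F^n_\epsilon)p^n_\epsilon\,\big(\chi_\epsilon*B_n(F^n)\big)\dd x+O\Big(\frac1{n\epsilon}\Big).
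\end{equation}

\subsection{Tightness and regularity of the limit points}
By~\eqref{eq:id1}, for each $\delta>0$, the sum of the gaps $Y_k$ with $\delta n\leq k\leq(1-\delta)n$ has a bounded expectation. At most $2\delta n+2$ particles are farther than this sum from the median particle. So the sequence $\tilde Z^n_1$ is tight, and so is the sequence of the empirical measures of $\tilde Z^n$~\cite[Proposition~2.2]{szn}.

Along a subsequence, and by Skorokhod's representation, we may assume that $F^n$ converges weakly to a random cdf $F$, almost surely. We have $F(0^-)\leq1/2\leq F(0)$. With $I:=\{x:0<F(x)<1\}$, Fatou's lemma and~\eqref{eq:id1} give
\begin{equation}\label{eq:lim1}
\Exp\int_IB(F)\dd x\leq A(1).
\end{equation}

Let $F_\epsilon:=\chi_\epsilon*F$ and $p_\epsilon:=F_\epsilon'$. For fixed $\epsilon$, $p^n_\epsilon\to p_\epsilon$ in $L^1$ by Scheff\'e's lemma. Moreover, $B_n(F^n)\leq(1+o(1))B(F^n)$, and the functions $\phi(F^n_\epsilon)$, $\chi_\epsilon'*A_n(F^n)$ and $\chi_\epsilon*B(F^n)$ converge pointwise and boundedly. We deduce from~\eqref{eq:id2} that
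\begin{equation}\label{eq:lim2}
\Exp\int\phi(F_\epsilon)p_\epsilon\,\big(\chi_\epsilon*\dd A(F)\big)\dd x\leq\Exp\int\phi(F_\epsilon)p_\epsilon\,\big(\chi_\epsilon*B(F)\big)\dd x\leq\|B\|_\infty\int_0^1\phi.
\end{equation}
Since $\dd A(F)\geq a_-\dd F$, the quantity $\Exp\int|(\Theta(F_\epsilon))'|^2$ is bounded uniformly in $\epsilon$, where $\Theta$ is a primitive of $\sqrt\phi$. By Fatou's lemma and weak compactness, $\Theta(F)$ almost surely has a derivative in $L^2(\R)$. If $\phi=1$ on $[\delta,1-\delta]$, it follows that $(F\vee\delta)\wedge(1-\delta)$ is absolutely continuous. Letting $\delta$ vanish along a sequence, we find that $F$ almost surely has a density $p$.

\subsection{Identification of the limit}\label{ss:limit}
We now let $\epsilon$ vanish in the first inequality of~\eqref{eq:lim2}. On the left, $p_\epsilon\to p$ and $\chi_\epsilon*\dd A(F)\to a(F)p$ almost everywhere, and we use Fatou's lemma. On the right, $p_\epsilon\to p$ in $L^1$ while the other factors converge uniformly, and we use dominated convergence. This yields
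\[
\Exp\int\phi(F)a(F)p^2\dd x\leq\int_0^1\phi(u)B(u)\dd u.
\]
Letting $\phi$ increase to $a/B$ on $(0,1)$, we obtain
\begin{equation}\label{eq:lim3}
\Exp\int_I\frac{a(F)^2p^2}{B(F)}\dd x\leq A(1).
\end{equation}
As $\int_Ia(F)p\,\dd x=A(1)$, the sum of~\eqref{eq:lim1} and~\eqref{eq:lim3} reads
\[
\Exp\int_I\frac{(a(F)p-B(F))^2}{B(F)}\dd x\leq0.
\]
(The integral is the dissipation of the quadratic Wasserstein distance which appears in~\cite{jr}.) Hence $(\Psi(F))'=1$ almost everywhere on the interval $I$. Since $F(0)=1/2$, we have $\Psi(F(x))=x$ on $I$, and $F$ is the cdf of $P_*$. The limit does not depend on the subsequence, which proves the point (i).

\subsection{Centering}\label{ss:centre}
Assume that the sequence $Z^n_1$ is uniformly integrable. Since $|Z^n_{(\lceil n/2\rceil)}|\leq\frac2n\sum_i|Z^n_i|$, so is the sequence $\tilde Z^n_1$. By the point (i) and a truncation, $\Psi$ is integrable and
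\[
-Z^n_{(\lceil n/2\rceil)}=\frac1n\sum_{i=1}^n\tilde Z^n_i\longrightarrow\int_0^1\Psi\qquad\text{in probability.}
\]
Therefore $Z^n$ is $P_\infty$-chaotic. If $|Z^n_1|^q$ is uniformly integrable, the marginals then converge in $\Ws_q$ by~\cite[Theorem~6.9]{vil}.

The first part of (ii) thus follows from Lemma~\ref{lem:UI}. If $\int|\Psi|^q=+\infty$, the point (i) and Fatou's lemma give $\Exp[|Z^n_1-Z^n_2|^q]\to+\infty$, whence the second part.

Under the assumption of (iii), Lemma~\ref{lem:exp} shows that all powers of $|Z^n_1|$ are uniformly integrable. Applied at a point $(1+\epsilon)r\in\Neigh^k$, it also shows that $\exp(\sum_jr_jZ^n_j)$ is uniformly integrable. The proof of Theorem~\ref{theo:main} is complete.

\section{Rates of convergence}\label{s:rate}

In this section and the next one, Assumption~\eqref{ass:L} also holds. We adapt the weighted energy method for the primitive of a perturbation of a viscous shock, due to Goodman~\cite{goo} and to Matsumura and Nishihara~\cite{mn}. The quadratic energy only controls small perturbations. We replace it with a hyperbolic cosine which absorbs the nonlinear terms, as in the Hopf--Cole transformation.

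\subsection{A dissipation inequality}
By Assumption~\eqref{ass:L}, $B(u)\asymp u(1-u)$ and $\Phi(u)=\frac1{r_-}\log u-\frac1{r_+}\log(1-u)+O(1)$. Therefore
\[
p_\infty\asymp B(F_\infty)\asymp F_\infty(1-F_\infty)\asymp e^{-r_+[x]^+-r_-[x]^-}.
\]
We fix $\gamma\in(0,1)$ and define
\[
\rho(u):=(u(1-u))^\gamma,\qquad w:=\frac{\rho(F_\infty)}{B(F_\infty)}\asymp e^{(1-\gamma)(r_+[x]^++r_-[x]^-)}.
\]
By~\eqref{eq:wave}, the function $\kappa:=a(F_\infty)w'+b(F_\infty)w$ is equal to $\rho'(F_\infty)$. Since $-\rho''(u)\asymp(u(1-u))^{\gamma-2}$, we get
\begin{equation}\label{eq:w}
|w'|+|\kappa|\leq Cw,\qquad-\kappa'\asymp w.
\end{equation}

A cdf $F$ is called \emph{admissible} if it is centered and $\int w\,\dd F<+\infty$. This is the case of $F_\infty$. Given two admissible cdfs $F$ and $G$, we write
\[
h:=F-G,\qquad H(x):=\int_{-\infty}^xh=-\int_x^{+\infty}h.
\]
Then $\|H\|_\infty\leq\int|x|(\dd F+\dd G)$. As $w$ grows exponentially, $wh$ and $wH$ vanish at infinity, and Fubini's theorem gives
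\begin{equation}\label{eq:tails}
\int wF(1-F)\dd x\leq C\int w\,\dd F,\qquad\int w(|h|+|H|)\dd x\leq C\int w\,(\dd F+\dd G).
\end{equation}
These facts justify the integrations by parts below. For $\theta>0$, let $\psi(y):=\cosh(\theta y)-1$ and
\begin{align*}
V(F,G)&:=\int w\,\psi(H)\dd x,\\
\mathcal D(F,G)&:=\int w\,\psi'(H)\big\{\dd A(F)-\dd A(G)-(B(F)-B(G))\dd x\big\}.
\end{align*}

\begin{lem}\label{lem:diss}
There exist $\theta,c,C>0$ such that, for all admissible $F$ and $G$,
\[
\mathcal D(F,G)\leq-c\int wh^2\dd x-\big(c-C\|G-F_\infty\|_\infty^3\big)V(F,G).
\]
\end{lem}

\begin{proof}
Let $\epsilon:=\|G-F_\infty\|_\infty$, $\delta A:=A(F)-A(G)$ and $\delta B:=B(F)-B(G)$. An integration by parts yields
\[
\mathcal D(F,G)=-\int w\psi''(H)\,h\,\delta A\,\dd x-\int\psi'(H)(w'\delta A+w\,\delta B)\dd x.
\]
We have $h\,\delta A\geq a_-h^2$. By the Lipschitz continuity of $a$ and $b$ and by~\eqref{eq:w},
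\[
|w'\delta A+w\,\delta B-\kappa h|\leq C_0w(h^2+\epsilon|h|),
\]
where $C_0$ does not depend on $\theta$. Moreover, $-\int\kappa\psi'(H)h=\int\kappa'\psi(H)\leq-c_1V(F,G)$ for some $c_1>0$.

We choose $\theta:=4C_0/a_-$. Since $\theta|\psi'|\leq\psi''$ and $(\psi')^2\leq2\psi\psi''$,
\[
C_0|\psi'|h^2\leq\frac{a_-}4\psi''h^2,\qquad C_0\epsilon|\psi'||h|\leq\frac{a_-}4\psi''h^2+\frac{2C_0^2}{a_-}\epsilon^2\psi.
\]
It remains to use $\psi''\geq\theta^2$ and $2C_0^2\epsilon^2/a_-\leq c_1/2+C\epsilon^3$.
\end{proof}

We keep this value of $\theta$ in the sequel.

\subsection{Action of the generator}
For $z\in\R^n$, let $F^z$ be the empirical cdf of the centered vector $(z_i-\bar z)_i$. Let
\[
\hat A_n(u):=\Big(1-\frac2n\Big)A_n(u)+\frac unA_n(1).
\]
Assumption~\eqref{ass:L} and the equalities $B_n(1)=B(1)=0$ imply that
\begin{equation}\label{eq:disc}
\|\hat A_n'-a\|_\infty\leq\frac Cn,\qquad|B_n(u)-B(u)|\leq\frac Cnu(1-u).
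\end{equation}
A direct computation shows that, for $\varphi\in C^2(\R)$ and $z$ without ties,
\begin{equation}\label{eq:lin}
\Gen\int\varphi\,\dd F^z=\int\varphi''\big\{\dd\hat A_n(F^z)-B_n(F^z)\dd x\big\}.
\end{equation}

\begin{lem}\label{lem:gen}
If $G$ is admissible, then $z\mapsto V(F^z,G)$ is $C^2$ and, for $z$ without ties,
\[
\Gen V(F^z,G)=\int w\psi'(H)\big\{\dd A(F^z)-B(F^z)\dd x\big\}+\mathcal R,\qquad|\mathcal R|\leq\frac Cne^{\theta\|H\|_\infty}\int w\,\dd F^z.
\]
\end{lem}

\begin{proof}
We have $\partial_iH(x)=-\frac1n(\ind{z_i-\bar z\leq x}-F^z(x))$, which has compact support in $x$. Hence $\partial_iV=\int w\psi'(H)\partial_iH\,\dd x$. This is a $C^1$ function of $z$, because $w\psi'(H)$ is jointly continuous and Lipschitz continuous in $z$, locally uniformly. As in~\eqref{eq:lin},
\[
\Gen V=\int w\psi'(H)\big\{\dd\hat A_n(F^z)-B_n(F^z)\dd x\big\}+\int w\psi''(H)\sum_ia_n(\rank_i)(\partial_iH)^2\dd x.
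\]
Now $\sum_i(\partial_iH)^2=F^z(1-F^z)/n$, and we conclude with~\eqref{eq:disc} and~\eqref{eq:tails}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:rate}}
Here $F^n$ is the empirical cdf of $Z^n$, $G=F_\infty$ and $h=F^n-F_\infty$.

\subsubsection{The empirical measure}
By~\eqref{eq:wave} and Lemmas~\ref{lem:diss} and~\ref{lem:gen},
\begin{equation}\label{eq:lyap}
\Gen V(F^z,F_\infty)\leq-c\int w(F^z-F_\infty)^2\dd x+|\mathcal R|.
\end{equation}
For small $\epsilon>0$, the function $w^{1+\epsilon}$ is bounded by a sum of two exponentials with exponents in $\Neigh$. Lemma~\ref{lem:exp} and H\"older's inequality then give
\[
\Exp\Big[e^{\theta\|H\|_\infty}\Big(1+\int w\,\dd F^n\Big)\Big]\leq C.
\]
Thus $\Exp[|\mathcal R|]\leq C/n$, and $V(F^n,F_\infty)$ is integrable by~\eqref{eq:tails}. We apply It\^o's formula to the nonnegative function $V$ along the stationary process, localise, and use Fatou's lemma. We obtain, for each $\gamma\in(0,1)$,
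\begin{equation}\label{eq:L2}
\Exp\int wh^2\dd x\leq\frac Cn.
\end{equation}
Since $1/w$ is integrable, the upper bound in (i) follows from the Cauchy--Schwarz inequality.

For the lower bound, let $\varphi$ be a nonzero smooth function with compact support, and $f(z):=\int\varphi\,(\dd F^z-\dd F_\infty)$. Then $|f(Z^n)|\leq C\|h\|_1$. By~\eqref{eq:wave}, \eqref{eq:disc} and~\eqref{eq:lin}, $|\Gen f(Z^n)|\leq C(\|h\|_1+1/n)$. Applying~\eqref{eq:stat} to $f^2$, we get
\[
\frac cn\Exp[\mathrm{Var}_{\mu^n}(\varphi')]\leq\Exp\Big[\sum_ia_n(\rank_i)(\partial_if)^2\Big]=-\Exp[f\Gen f]\leq C\Big(\Exp[\|h\|_1^2]+\frac1{n^2}\Big).
\]
The variance converges to $\mathrm{Var}_{P_\infty}(\varphi')>0$, which completes the proof of (i).

\subsubsection{The first marginal}
Let $\bar h:=\Exp[h]$ and
\[
y:=\Exp[\hat A_n(F^n)]-\hat A_n(F_\infty),\qquad e:=\Exp[h^2]+\frac1n\big(\Exp[|h|]+F_\infty(1-F_\infty)\big).
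\]
By~\eqref{eq:L2}, \eqref{eq:tails} and Lemma~\ref{lem:exp}, $\int we\leq C/n$. By~\eqref{eq:stat} and~\eqref{eq:lin}, the distributional derivative of $\Exp[\hat A_n(F^n)]$ is $\Exp[B_n(F^n)]$. So $y$ is locally absolutely continuous, and~\eqref{eq:wave} and~\eqref{eq:disc} yield
\[
|y-a(F_\infty)\bar h|+|y'-b(F_\infty)\bar h|\leq Ce.
\]
Since $(B(F_\infty))'=B(F_\infty)b(F_\infty)/a(F_\infty)$, we deduce that $|(y/B(F_\infty))'|\leq Ce/B(F_\infty)$. With $\tau:=y(0)/B(F_\infty(0))$, this gives
\[
w(x)\,|y(x)-\tau B(F_\infty(x))|\leq C\rho(F_\infty(x))\left|\int_0^x\frac e{B(F_\infty)}\right|.
\]
We have $\int_x^{+\infty}\rho(F_\infty)\leq C\rho(F_\infty(x))$ for $x\geq0$, and a symmetric bound for $x\leq0$. By Fubini's theorem, the integral of the right-hand side is at most $C\int we$. Hence
\[
\int w\,|\bar h-\tau p_\infty|\,\dd x\leq\frac Cn.
\]
Both $Z^n_1$ and $P_\infty$ are centered, so that $\int\bar h=0$ and $|\tau|\leq C/n$. As $wp_\infty$ is integrable, we conclude that $\int w|\bar h|\leq C/n$. Given $r\in\Neigh$, we have $e^{rx}\leq Cw$ for $\gamma$ small enough. Since $L^{1,n}_\infty(r)-L_\infty(r)=-r\int e^{rx}\bar h$, this proves (ii).

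\subsubsection{Higher marginals}
Let $f$ be a test function for $\zeta_2$. All the distributions involved are centered, so we may assume that $f$ and $\nabla f$ vanish at $0$. A sample of $k$ indices drawn with replacement contains a repetition with probability at most $k^2/n$, and $\Exp[(Z^n_1)^2]\leq C$. Therefore
\[
\Big|\int f\dd P^{k,n}_\infty-\Exp\int f\dd(\mu^n)^{\otimes k}\Big|\leq\frac{C_k}n.
\]
Let $\Theta(s):=\int f\dd(P_\infty+s(\mu^n-P_\infty))^{\otimes k}$ for $s\in[0,1]$. Integrating by parts in one and two variables respectively, we find
\[
|\Exp[\Theta'(0)]|\leq C_k\int(1+|x|)|\bar h|\dd x,\qquad|\Theta''(s)|\leq k^2\|h\|_1^2.
\]
The upper bound in (iii) follows from Taylor's formula and the points (i) and (ii). For the lower bound, we take $f(z)=z_1z_2$. As $Z^n\in M_n$, we have $\Exp[Z^n_1Z^n_2]=-\Exp[(Z^n_1)^2]/(n-1)$, and $\Exp[(Z^n_1)^2]$ has a positive limit. The proof of Theorem~\ref{theo:rate} is complete.

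\begin{rk}\label{rk:laplace}
If $\nu>1$ and $\nu r\in\Neigh^k$, then $L^{k,n}_\infty(r)-\prod_jL_\infty(r_j)=O(n^{-1+1/\nu})$. Indeed, let us replace the exponential beyond $\log N$ with its second order Taylor polynomial at this point. The error is $O(N^{1-\nu})$ by Lemma~\ref{lem:exp}, and Theorem~\ref{theo:rate}~(iii) bounds the remaining difference by $CN/n$. We then take $N=n^{1/\nu}$.

If $2s,2t\in\Neigh$, then $L^{2,n}_\infty(s,t)-L_\infty(s)L_\infty(t)=O(1/n)$. Indeed,
\[
\Big(1-\frac1n\Big)L^{2,n}_\infty(s,t)+\frac1nL^{1,n}_\infty(s+t)=\Exp\Big[\Big(L_\infty(s)-s\int e^{sx}h\Big)\Big(L_\infty(t)-t\int e^{tx}h\Big)\Big].
\]
The terms linear in $h$ are controlled by Theorem~\ref{theo:rate}~(ii). The quadratic term is controlled by~\eqref{eq:L2}, since $(e^{2sx}+e^{2tx})/w$ is integrable for small $\gamma$.
\end{rk}

\section{Uniform propagation of chaos}\label{s:unif}

We now prove Theorem~\ref{theo:unif}. By~\cite{jr}, the equation~\eqref{eq:NL} has a unique weak solution with initial law $m$, and $F_t$ is continuous for almost every $t$. For such $t$, $F_t(X(t))$ is uniform on $[0,1]$. In particular, $P_t$ remains centered. We denote by $F^n_t$ the cdf of $\mu^n_t$, and let
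\[
e_n(t):=\Exp[\Ws_1(\mu^n_t,P_t)^2]^{1/2},\qquad\omega(t):=\int\sqrt{F_t(1-F_t)}\,\dd x.
\]
The coefficients being bounded, $P_t$ has exponential tails and $\omega(t)$ is finite.

\subsection{Coupling estimates}
Consider two reordered processes of the form~\eqref{eq:reorder}, with reflection terms $K$ and $K'$, and let $D$ be their difference. For a convex $C^2$ function $f$, the contribution of the reflection terms to $\dd\sum_kf(D_k)$ is
\begin{equation}\label{eq:contr}
\sum_{k=1}^{n-1}\big(f'(D_{k+1})-f'(D_k)\big)(\dd K_k-\dd K'_k)\leq0.
\end{equation}
Indeed, $D_{k+1}\leq D_k$ when $K_k$ increases, and $D_{k+1}\geq D_k$ when $K'_k$ increases. This contraction property is taken from~\cite{jr}, and the coupling in the next lemma follows~\cite{ks}.

\begin{lem}\label{lem:step}
We have $e_n(0)\leq C/\sqrt n$ and, for $0\leq t_0\leq t_1\leq t_0+1$,
\[
e_n(t_1)\leq e_n(t_0)+\frac{C+\omega(t_0)+\omega(t_1)}{\sqrt n}.
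\]
\end{lem}

\begin{proof}
Let $\xi_1,\ldots,\xi_n$ be independent copies of the nonlinear process. By Minkowski's inequality, the $\Ws_1$ distance between their empirical measure at time $t$ and $P_t$ has $L^2$ norm at most $\omega(t)/\sqrt n$. Since centering the initial positions moves them by $O(n^{-1/2})$ in $L^2$, the first claim follows.

Let $\beta$ be the Brownian motion associated with $\xi$ by~\eqref{eq:reorder}. We use it to drive the reordered system~\eqref{eq:SDE} on $[t_0,t_1]$, started from an independent copy of the reordering of $Z^n(t_0)$. Let $D$ be the difference between the two reordered processes. For almost every $t$, $F_t(\xi_{(k)}(t))$ is the $k$-th order statistic of a uniform sample, so its distance to $k/n$ is $O(n^{-1/2})$ in $L^4$. The drift and diffusion coefficients of $D_k$ are thus $O(n^{-1/2})$ in $L^4$, uniformly in $k$ and $t$.

We apply It\^o's formula with $f(x):=(x^2+1/n)^{1/2}$, for which $|f'|\leq1$ and $f''\leq\sqrt n$. By~\eqref{eq:contr},
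\[
\Big\|\frac1n\sum_k|D_k(t_1)|\Big\|_{L^2}\leq\Big\|\frac1n\sum_k|D_k(t_0)|\Big\|_{L^2}+\frac C{\sqrt n}.
\]
These averages are the $\Ws_1$ distances between the two empirical measures. Finally, the centre of mass of the particle system at time $t_1$ is $O(n^{-1/2})$ in $L^2$, and the triangle inequality gives the result.
\end{proof}

In particular, $e_n(t)\to0$ for each fixed $t$.

\begin{lem}\label{lem:dyn}
There exists $s>0$ such that $\int e^{2s|x|}m(\dd x)<+\infty$ and, for all $\theta'>0$ and $n$ large enough,
\[
\sup_{t\geq0}\left(\Exp\big[e^{s|Z^n_1(t)|}\big]+\int e^{s|x|}P_t(\dd x)+\Exp\Big[\exp\Big(\frac{\theta'}n\sum_i|Z^n_i(t)|\Big)\Big]\right)\leq C_{\theta'}.
\]
\end{lem}

\begin{proof}
Let $Z'$ be a stationary projected system, whose reordering is driven by the same Brownian motion $\beta$ as that of $Z^n$. Put $D_k:=Z^n_{(k)}-Z'_{(k)}$. By~\eqref{eq:contr}, $\sum_kf(D_k(t))$ is nonincreasing for all convex $f$.

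With $f(x)=e^{2s|x|}$, and by Lemma~\ref{lem:exp} and the assumption on $m$, we bound the first term for $s$ small enough. The second term is then bounded by Fatou's lemma, since $e_n(t)\to0$. With $f(x)=|x|$, we get
\[
\sum_i|Z^n_i(t)|\leq2\sum_i|X^n_i(0)|+\sum_i|Z'_i(0)|+\sum_i|Z'_i(t)|.
\]
The bound on the third term follows from H\"older's inequality, Lemma~\ref{lem:exp} and the independence of the initial positions.
\end{proof}

Hence $\omega$ is bounded. We now choose $\gamma$ so close to $1$ that $w\leq Ce^{s|x|/8}$. Then $F_t$ is admissible. For $F=F^n_t$ and $G\in\{F_t,F_\infty\}$, Lemma~\ref{lem:dyn} yields $\Exp[V(F,G)]\leq C$ and $\Exp[|\mathcal R|]\leq C/n$, uniformly in $t$.

\subsection{Relaxation of the nonlinear process}
We integrate~\eqref{eq:lyap} along the particle system, which gives
\[
c\int_0^T\Exp\int w(F^n_t-F_\infty)^2\dd x\,\dd t\leq C+\frac{CT}n.
\]
Letting $n$ and then $T$ grow, we see that $\int_0^{+\infty}\int w(F_t-F_\infty)^2\dd x\,\dd t<+\infty$. As $F_t$ is nondecreasing and $F_\infty$ is Lipschitz continuous, $\|F_t-F_\infty\|_\infty^3\leq C\int(F_t-F_\infty)^2$. Therefore
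\begin{equation}\label{eq:relax}
\int_0^{+\infty}\big(\|F_t-F_\infty\|_\infty^3+\Ws_1(P_t,P_\infty)^2\big)\dd t<+\infty.
\end{equation}

\subsection{End of the proof}
We first check that
\begin{equation}\label{eq:init}
\Exp[V(F^n_0,F_0)]\leq C/n.
\end{equation}
Let us write $X_i:=X^n_i(0)$. For $x\geq0$, $H(x)=\frac1n\sum_i[X_i-\bar X-x]^+-\Exp[[X_1-x]^+]$. Removing $\bar X$ changes this expression by at most $|\bar X|\frac1n\sum_i\ind{X_i+|\bar X|>x}$, and leaves an average of independent centered variables. Thus
\[
\Exp[H(x)^4]\leq\frac C{n^2}\Exp[([X_1-x]^+)^4]+C\,\Exp[\bar X^8]^{1/2}\,\Pr(X_1+|\bar X|>x)^{1/2}\leq\frac C{n^2}e^{-s|x|/2},
\]
and the case $x\leq0$ is symmetric. Since $\psi(H)\leq CH^2e^{\theta\|H\|_\infty}$, the Cauchy--Schwarz inequality gives $\Exp[\psi(H(x))]\leq Ce^{-s|x|/4}/n$, whence~\eqref{eq:init}.

Next, we differentiate $V(F^z,F_t)$ in time. Let $H_t(x):=\int_{-\infty}^xF_t$. For $\varphi$ bounded and continuous, It\^o's formula for~\eqref{eq:NL}, applied to a second primitive of $\varphi$, gives
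\[
\int\varphi\,(H_{t'}-H_t)\dd x=\int_t^{t'}\int\varphi\,\big\{\dd A(F_u)-B(F_u)\dd x\big\}\,\dd u.
\]
By the mean value formula, $V(F^z,F_{t'})-V(F^z,F_t)=-\int\varphi_{t,t'}(H_{t'}-H_t)\dd x$. Here $\varphi_{t,t'}$ is bounded and continuous, and by the tail bound of Lemma~\ref{lem:dyn} it converges uniformly to $w\psi'(H)$ as $t'\to t$. Moreover, the measure between braces is weakly continuous in $u$. So $V(F^z,F_t)$ is $C^1$ in $t$, and Lemmas~\ref{lem:gen} and~\ref{lem:diss} yield
\[
(\partial_t+\Gen)V(F^z,F_t)=\mathcal D(F^z,F_t)+\mathcal R\leq-c\int w(F^z-F_t)^2\dd x-\lambda(t)V(F^z,F_t)+|\mathcal R|,
\]
where $\lambda(t):=c-C\|F_t-F_\infty\|_\infty^3$ is deterministic and bounded. By~\eqref{eq:relax}, we have $\int_t^{t'}\lambda\geq c(t'-t)-C$ for $t\leq t'$.

We apply It\^o's formula to $\exp(\int_0^t\lambda)V(F^n_t,F_t)$, with localisation and Fatou's lemma. Together with~\eqref{eq:init}, this first gives $\sup_t\Exp[V(F^n_t,F_t)]\leq C/n$. The same computation on $[t,t+1]$ then gives
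\[
\int_t^{t+1}e_n(u)^2\dd u\leq C\int_t^{t+1}\Exp\int w(F^n_u-F_u)^2\dd x\,\dd u\leq\frac Cn.
\]
Each $t_1\geq0$ is therefore preceded, at distance at most $1$, by a time $t_0$ such that $e_n(t_0)\leq C/\sqrt n$; if $t_1\leq1$, we take $t_0=0$. Lemma~\ref{lem:step} now gives the upper bound of Theorem~\ref{theo:unif}.

For the lower bound, Proposition~\ref{prop:erg}, Fatou's lemma and Theorem~\ref{theo:rate}~(i) show that
\[
\liminf_{T\to+\infty}\frac1T\int_0^T\Exp[\Ws_1(\mu^n_t,P_\infty)^2]\dd t\geq\frac cn.
\]
By~\eqref{eq:relax}, we may replace $P_\infty$ with $P_t$ in this inequality. This completes the proof.

\appendix
\section{Proof of Corollary~\ref{cor:capital}}\label{s:app}

Let $Q_n(u):=Z^n_{(\lceil nu\rceil)}$. The measure $\Pi^r_n$ is the image of the normalised measure $e^{rQ_n(u)}\dd u$ by the map $u\mapsto\lceil nu\rceil/n$. By Theorem~\ref{theo:main}~(iii) and the continuity of $\Phi$, $Q_n(u)\to\Phi(u)$ in probability for all $u\in(0,1)$.

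If $0\leq r<r'<r_+$, then $\Exp\int_0^1e^{r'Q_n}=L^{1,n}_\infty(r')$ is bounded. Hence $e^{rQ_n}\to e^{r\Phi}$ in $L^1(\Pr\otimes\dd u)$, which proves the first claim.

If $r>0$ and $L_\infty(r)=+\infty$, then $\int_0^1e^{rQ_n}=\int e^{rx}\mu^n(\dd x)\to+\infty$ in probability, by lower semicontinuity. On the other hand, for each $\delta\in(0,1)$, $\int_0^{1-\delta}e^{rQ_n}\leq e^{rQ_n(1-\delta)}$ is bounded in probability. Thus $\Pi^r_n([0,1-\delta])\to0$ in probability, which proves the second claim. \qed

\begin{thebibliography}{99}

\bibitem{bfk} A.~D. Banner, R.~Fernholz and I.~Karatzas. Atlas models of equity markets. \emph{Ann. Appl. Probab.} 15 (2005).

\bibitem{bp} R.~F. Bass and \'E.~Pardoux. Uniqueness for diffusions with piecewise constant coefficients. \emph{Probab. Theory Related Fields} 76 (1987).

\bibitem{bj} O.~Bencheikh and B.~Jourdain. Weak and strong error analysis for mean-field rank-based particle approximations of one-dimensional viscous scalar conservation laws. arXiv:1910.11237.

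\bibitem{cy} H.~Chen and D.~D. Yao. \emph{Fundamentals of Queueing Networks}. Springer, 2001.

\bibitem{goo} J.~Goodman. Nonlinear asymptotic stability of viscous shock profiles for conservation laws. \emph{Arch. Rational Mech. Anal.} 95 (1986).

\bibitem{hr} J.~M. Harrison and M.~I. Reiman. Reflected Brownian motion on an orthant. \emph{Ann. Probab.} 9 (1981).

\bibitem{hw} J.~M. Harrison and R.~J. Williams. Brownian models of open queueing networks with homogeneous customer populations. \emph{Stochastics} 22 (1987).

\bibitem{ipbkf} T.~Ichiba, V.~Papathanakos, A.~Banner, I.~Karatzas and R.~Fernholz. Hybrid Atlas models. \emph{Ann. Appl. Probab.} 21 (2011).

\bibitem{jm} B.~Jourdain and F.~Malrieu. Propagation of chaos and Poincar\'e inequalities for a system of particles interacting through their cdf. \emph{Ann. Appl. Probab.} 18 (2008).

\bibitem{jr} B.~Jourdain and J.~Reygner. Propagation of chaos for rank-based interacting diffusions and long time behaviour of a scalar quasilinear parabolic equation. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013).

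\bibitem{jr:atlas} B.~Jourdain and J.~Reygner. Capital distribution and portfolio performance in the mean-field Atlas model. \emph{Ann. Finance} 11 (2015).

\bibitem{ks} P.~Kolli and M.~Shkolnikov. SPDE limit of the global fluctuations in rank-based models. \emph{Ann. Probab.} 46 (2018).

\bibitem{moa} A.~W. Marshall, I.~Olkin and B.~C. Arnold. \emph{Inequalities: Theory of Majorization and Its Applications}. Second edition, Springer, 2011.

\bibitem{mn} A.~Matsumura and K.~Nishihara. Asymptotic stability of traveling waves for scalar viscous conservation laws with non-convex nonlinearity. \emph{Comm. Math. Phys.} 165 (1994).

\bibitem{pp} S.~Pal and J.~Pitman. One-dimensional Brownian particle systems with rank-dependent drifts. \emph{Ann. Appl. Probab.} 18 (2008).

\bibitem{rey} J.~Reygner. Chaoticity of the stationary distribution of rank-based interacting diffusions. \emph{Electron. Commun. Probab.} 20 (2015). arXiv:1408.4103.

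\bibitem{rey:survey} J.~Reygner. Long time behaviour and mean-field limit of Atlas models. arXiv:1705.08140.

\bibitem{rey:ld} J.~Reygner. Equilibrium large deviations for mean-field systems with translation invariance. \emph{Ann. Appl. Probab.} 28 (2018). arXiv:1706.08780.

\bibitem{sar} A.~Sarantsev. Comparison techniques for competing Brownian particles. arXiv:1305.1653.

\bibitem{shk} M.~Shkolnikov. Large systems of diffusions interacting through their ranks. \emph{Stochastic Process. Appl.} 122 (2012).

\bibitem{szn} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991.

\bibitem{vil} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
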